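\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\I}{\mathbb I}
\newcommand{\mass}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}

\begin{document}

\title[Closed form and unimodality of entropy]{Closed form and unimodality of entropy for all $\alpha$-deformations of the continued fraction transformations of signature $(m,n,\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calta, Kraaikamp and Schmidt attached a one-parameter family of continued fraction maps to each triangle Fuchsian group of signature $(m,n,\infty)$, and proved for $m=3$ that entropy is a continuous function of the parameter. We compute this function, for all $m,n\ge 3$ and every parameter. Its reciprocal is expressed through the derivatives of a concave function, the growth rate of Christoffel words in the two elliptic generators. On each synchronization interval the result is an explicit finite sum of logarithms.

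We deduce that the entropy is strictly unimodal, and find the position and value of its maximum, its exact modulus of continuity and its behavior at both ends of the parameter interval. We also prove that the map of greatest entropy gives the shortest possible expansions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The entropy of a continued fraction map is the exponential rate at which the convergents of a typical number approach it. Its dependence on a parameter was first studied by Nakada \cite{N} in 1981, who computed it for his $\alpha$-continued fractions when $\alpha\ge 1/2$. For smaller $\alpha$ the function is complicated. Following work of Luzzi and Marmi \cite{LM}, it was shown to be far from monotone \cite{NN}, but continuous \cite{KSS} and locally H\"older \cite{T}.

The orientation preserving analog of Nakada's family lies on the boundary of the two-parameter family of Katok and Ugarcovici \cite{KU}. Carminati, Isola and Tiozzo \cite{CIT} labelled its synchronization (or, matching) intervals by Christoffel words. They proved that its entropy first increases, is then constant, and then decreases, and that it is locally H\"older but not locally Lipschitz.

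Both of these families belong to the modular group. Calta, Kraaikamp and Schmidt \cite{CKS} defined a family $T_\alpha$ for each triangle group of signature $(m,n,\infty)$ with $n\ge m\ge 3$. For $m=3$ they determined the synchronization intervals, and in \cite{CKS2} they built planar natural extensions and proved that $\alpha\mapsto h(T_\alpha)$ is continuous on $(0,1)$. They asked what happens for $m>3$. Here we determine the entropy function for all $m,n\geq 3$.

\subsection{Main results}

Fix integers $m,n\ge3$. Let $\mu=2\cos(\pi/m)$, $\nu=2\cos(\pi/n)$, $t=\mu+\nu$ and
\[
A=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}-\nu&-1\\1&0\end{pmatrix},\qquad
C=AB=\begin{pmatrix}\mu&-1\\1&0\end{pmatrix}.
\]
These act as M\"obius transformations and generate the triangle group $G$. For $\alpha\in(0,1)$ put $r=\alpha t$, $\ell=r-t$ and $\I=[\ell,r)$. The map $T=T_\alpha$ sends $x\in\I$ to $A^kC^lx$, where $l\ge1$ is least with $C^lx\notin\I$, and $k$ is chosen so that the image lies in $\I$. (If $C^lx=\infty$, we set $Tx=\infty$.) We will see that $T_\alpha$ has a unique absolutely continuous invariant probability measure, and $h(T_\alpha)$ denotes the entropy of that measure. We mostly use $r$ as the parameter, and we write
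\[
\vol=2\pi^2\Big(1-\frac1m-\frac1n\Big),\qquad \mathcal U=\Big(\frac1{m-1},\,n-1\Big).
\]

Fractions are nonnegative and in lowest terms. The \emph{Christoffel matrices} are defined by $W_{0/1}=C$, $W_{1/0}=B$ and
\[
W_{(P'+P)/(Q'+Q)}=W_{P'/Q'}\,W_{P/Q}\qquad\text{whenever } PQ'-QP'=1.
\]

\begin{Prop}\label{p:setup}
For each $P/Q\in\mathcal U$ the matrix $W_{P/Q}$ is hyperbolic. Let $w_+$ and $w_-$ be its attracting and repelling fixed points.
\begin{enumerate}
\item[i.)] There is a continuous nondecreasing surjection $\theta:(0,t)\to\mathcal U$ whose fiber over $P/Q$ is the nondegenerate interval $J_{P/Q}=[\,t+1/w_-,\,w_+]$, and whose other fibers are points. The set $\mathcal E$ of parameters interior to no $J_{P/Q}$ has Hausdorff dimension zero.
\item[ii.)] On the cone $\{(p,q): q>0,\ p/q\in\mathcal U\}$ there is a unique continuous function $\lambda$, homogeneous of degree one, such that each $e^{\lambda(P,Q)}$ is the spectral radius of $W_{P/Q}$. It is concave, and is differentiable wherever $p/q$ is irrational.
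\end{enumerate}
\end{Prop}

Our main result is the following formula.

\begin{Thm}\label{t:formula}
Let $m,n\ge 3$ and $\alpha\in(0,1)$. Let $[\zeta,\eta]$ be the fiber of $\theta$ containing $r$, and put $\bar\zeta=\zeta-t$, $\bar\eta=\eta-t$. Then $h(T_\alpha)=\vol/\mass(r)$, where
\[
\mass(r)=
\begin{cases}
nX+mY &\text{if } \theta(r)<\frac1{m-2},\\[4pt]
(n-1)X+2Y+\log\max\Big\{\dfrac{\mu-\ell-\bar\zeta}{1-r\bar\zeta},\ \dfrac{\mu-\ell-\bar\eta}{1-\ell\eta}\Big\}&\text{if } \theta(r)\ge\frac1{m-2},
\end{cases}
\]
and $X,Y$ are as follows.

If $\theta(r)$ is irrational, then $(X,Y)=\nabla\lambda(\theta(r),1)$.

If $\theta(r)=P/Q$, choose $P'/Q'$ with $PQ'-QP'=1$. Put $W=W_{P/Q}$, $W'=W_{P'/Q'}$, and let $\Lambda$ be the eigenvalue of $W$ with $|\Lambda|>1$. Then $(X,Y)$ is the solution of the unimodular system
\begin{equation}\label{e:system}
\begin{aligned}
PX+QY&=\log|\Lambda|,\\
P'X+Q'Y&=\log\Big|\frac{\Lambda\tr(W'W)-\tr W'}{\Lambda^2-1}\Big|
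+\log\frac{(1-r\bar\zeta)(1-\bar\zeta\eta)}{(1-\zeta\bar\zeta)(1-\ell\eta)}.
\end{aligned}
\end{equation}
\end{Thm}

The formula determines the global shape of the graph.

\begin{Thm}\label{t:unimodal}
The function $\alpha\mapsto h(T_\alpha)$ is strictly increasing on $(0,\alpha^*]$ and strictly decreasing on $[\alpha^*,1)$. If $n$ is odd, then
\[
\alpha^*=1-\frac{\sqrt{\mu^2+4t-4}-\mu}{2t},\qquad
h(T_{\alpha^*})=\frac{\pi^2\,(1-\frac1m-\frac1n)}{\arccosh\dfrac{\cos^2(\pi/2m)}{\sin(\pi/2n)}}\,.
\]
If $n$ is even, then
\[
\alpha^*=1-\frac{\sqrt{t^2+4-\nu^2}-\mu}{2t},\qquad
h(T_{\alpha^*})=\frac{\pi^2\,(1-\frac1m-\frac1n)}{\arcsinh\dfrac{\cos(\pi/m)+\cos(\pi/n)}{\sin(\pi/n)}}\,.
\]
\end{Thm}

The continuity theorem (\cite{CKS2}, Theorem~5) has the following sharp form.

\begin{Thm}\label{t:modulus}
On each compact subinterval of $(0,1)$, for $0<|\alpha-\alpha'|\le1/2$,
\[
|h(T_\alpha)-h(T_{\alpha'})|=O\Big(|\alpha-\alpha'|\log\frac1{|\alpha-\alpha'|}\Big).
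\]
On no open interval meeting $t^{-1}\mathcal E$ can $O$ be replaced by $o$. As $\alpha\to0$ and $\alpha\to1$, respectively,
\[
h(T_\alpha)=\frac{2\pi^2}{mn\log\frac1{et\alpha}+O(\alpha)},\qquad
h(T_\alpha)=\frac{\vol}{(n-1)\log\frac1{et(1-\alpha)}+\log\mu+O(1-\alpha)}.
\]
\end{Thm}

Finally, no other rule for choosing the digits improves on the maximum of Theorem~\ref{t:unimodal}. For a cusp $v\in G\cdot\infty$, let $d(v)$ be the least $j$ such that $C^{l_j}A^{k_j}\cdots C^{l_1}A^{k_1}v=\infty$ for some integers $k_i,l_i$.

\begin{Thm}\label{t:shortest}
The map $T_{\alpha^*}$ sends each cusp $v$ in its interval to $\infty$ in exactly $d(v)$ steps. For almost every real $x$,
\[
\lim_{j\to\infty}-\frac1j\log\,\inf\{|x-v| : d(v)\le j\}=h(T_{\alpha^*}).
\]
\end{Thm}

\noindent
{\bf Conventions.} Bijectivity and invariance of planar sets are meant up to measure zero. The sign $\equiv$ means congruence modulo $t$. Except in \S~\ref{ss:ends}, constants are uniform for $r$ in a compact subset of $(0,t)$.

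\subsection{Sources of the methods}

The proofs do not use the results of \cite{CKS,CKS2}, but several ideas are borrowed.

From \cite{CKS2} we take the plan of finding a planar domain on which the images of cylinders laminate. The identity $L=DRA$ below extends the synchronization relation of \cite{CKS}. That entropy times mass should equal $\vol$ is predicted, for $m=3$, by (\cite{CKS2}, Conjecture~8), and proved there for $m=n=3$. We need this to fix the constant in Theorem~\ref{t:formula}, and prove it for our domains in \S~\ref{s:ergodic}. The coordinates and the use of the geodesic flow go back to Arnoux \cite{Ar} and Arnoux--Schmidt \cite{AS}.

That the matching exponents govern the local monotonicity of entropy is due to Nakada and Natsui \cite{NN}. The passage from local to global monotonicity across a set of dimension zero is as in \cite{CIT}. Circle maps with a flat piece are a standard tool for ordered orbits, see \cite{V,BS}.

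The series \eqref{e:rho} is of the kind used by Bousch \cite{Bo} in ergodic optimization, and applied to matrix products in \cite{JP}. For certain pairs of nonnegative matrices, Morris and Sidorov \cite{MS} studied the concave growth rate of Sturmian products and its one-sided derivatives. The point of the present paper is that two such series add up to the invariant density of a continued fraction map, so that its mass is a derivative of such a growth rate.

Shortest continued fractions were studied as paths in the Farey graph in \cite{BHS}, and Nakada \cite{N2} used them to compare entropies.

\subsection{Further notation and terminology}

\subsubsection{The group}
Projectively, $C$ and $B$ have orders $m$ and $n$. The ideal $m$-gon with vertices $C^j\infty$ and the ideal $n$-gon with vertices $B^j\infty$ share the side from $0$ to $\infty$, and their $G$-translates tile the upper half-plane $\mathbb H$. The stabilizer of $\infty$ is $\langle A\rangle$, and $\vol$ is $\pi$ times the area of $G\backslash\mathbb H$. We put
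\[
D=B^{-1}C,\qquad\text{so that}\qquad Dx=\frac{x}{1-tx}\quad\text{and}\quad CD=AC.
\]

\subsubsection{The unaccelerated map}
For nonzero $x\in[\ell,r]$ let $Sx=A^kCx$, where the \emph{digit} $k\in\mathbb Z$ is chosen so that $Sx\in\I$. Thus $S'(x)=x^{-2}$. We have $Cx\ge x+\mu+2>x+t$ for $x<0$, and $Cx<x$ for $x>0$. Hence the digit of $x$ is zero exactly when
\[
x\ge\bb:=C^{-1}\ell=\frac1{\mu-\ell}.
\]
The map $T$ iterates $S$ until a nonzero digit has been used.

\subsubsection{Mirror symmetry}
Conjugation by $x\mapsto-x$ carries $S$ to the corresponding map for the signature $(n,m,\infty)$ and parameter $-\ell$, apart from a countable set. So each statement about $S$ has a \emph{mirror}, obtained by reversing the real line and exchanging
\[
m\leftrightarrow n,\quad C\leftrightarrow B,\quad A\leftrightarrow A^{-1},\quad D\leftrightarrow D^{-1},\quad r\leftrightarrow\ell,\quad P\leftrightarrow Q.
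\]

\subsection{Outline}
\S~\ref{s:elem} contains an expansion estimate and a word identity. In \S~\ref{s:sync} we find the intervals $J_{P/Q}$, and in \S~\ref{s:domain} a bijectivity domain given by one formula for all parameters. \S~\ref{s:ergodic} reduces entropy to mass, and \S~\ref{s:mass} computes the mass. Theorems~\ref{t:unimodal} and~\ref{t:modulus} are proved in \S~\ref{s:shape}, and Theorem~\ref{t:shortest} in \S~\ref{s:shortest}.

\section{Eventual expansivity and an identity of words}\label{s:elem}

\subsection{Eventual expansivity}

\begin{Lem}\label{l:expand}
For each compact $\mathcal K\subset(0,t)$ there are $c>0$ and $\kappa>1$ with the following property. If $r\in\mathcal K$ and $x_0,\dots,x_{j-1}$ are nonzero points of $[\ell,r]$ with $x_{i+1}\equiv Cx_i$, then $(x_0\cdots x_{j-1})^2\le c\kappa^{-j}$.
\end{Lem}

\begin{proof}
For $q\ge3$ put $\sigma=2\cos(\pi/q)$, $C_qx=\sigma-1/x$ and $s_j=\sin(j\pi/q)/\sin(\pi/q)$. By induction, $\prod_{i<j}C_q^ix=s_jx-s_{j-1}$. Let $0<x\le\sigma$, and let $j$ be least with $C_q^jx\le0$, that is, with $s_{j+1}x\le s_j$. Then $j\le q-2$ and $x>C_qx>\dots>C_q^{j-1}x>0$. If $j<q-2$, the product is at most $1/s_{j+1}\le1/\sqrt2$. If $j=q-2$, it equals $1-\sigma(\sigma-x)$. Thus
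\begin{equation}\label{e:block}
0<\prod_{i<j}C_q^ix\le\max\{1/\sqrt2,\ 1-(\sigma-x)\}.
\end{equation}

It suffices to find $\vartheta<1$ such that every sequence as in the statement, of length at least $mn$, begins with a block of at most $mn$ terms whose product is at most $\vartheta$ in absolute value. By symmetry assume $x=x_0>0$. Note that $x_{i+1}$ is forced whenever $Cx_i$ is congruent to a point of $(\ell,r)$. As $C^{m-2}\mu=0$, we can fix $\varepsilon\in(0,1)$ so that on $[\mu-\varepsilon,\mu]$ the maps $C^i$ with $i<m-2$ are positive, and $C^{m-2}$ takes values in $(\ell,0]$ for all $r\in\mathcal K$.

If $x\le\mu-\varepsilon$, use \eqref{e:block} with $q=m$. If $x>\mu-\varepsilon$, then $x_i=C^ix$ for $i\le m-2$, and these $m-1$ terms have product $x-\mu$. This settles the case $x\le\mu$. If $x>\mu$, then $C^{m-1}x+t=\mu+C_n(x-\mu)$. So successive blocks of $m-1$ terms have products $x-\mu,\ C_n(x-\mu),\dots$, as long as these numbers are positive. Since $x-\mu\le\max\mathcal K-\mu<\nu$, we conclude by \eqref{e:block} with $q=n$.
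\end{proof}

\subsection{An identity of words}

For coprime positive integers $a,b$, list the numbers $i/a$ $(0<i<a)$ and $j/b$ $(0<j<b)$ in increasing order. Replace the former by a letter $U$ and the latter by $V$. The resulting word is a palindrome,
\[
\mathbf w(U,V;a,b)=U^{e_1}VU^{e_2}V\cdots VU^{e_b},\qquad e_1+\dots+e_j=\lceil ja/b\rceil-1,
\]
and it equals $\mathbf w(V,U;b,a)$. The classical description of Christoffel words as cutting sequences (see \cite{BLRS}, or \cite{CIT}, \S~2) reads
\[
W_{P/Q}=C\,\mathbf w(C,B;Q,P)\,B\qquad(P,Q\ge1).
\]
For $P/Q>1/(m-1)$ with $Q\geq1$, put $N=(m-1)P-Q$; this is positive and prime to $P$. For $1\le i\le N$ define
\[
k_1+\dots+k_i=\lceil iP/N\rceil-1,\qquad R_i=A^{k_i}C\cdots A^{k_1}C.
\]
Let $R=R_N=\mathbf w(A,C;P,N)\,C$. For $P/Q\in\mathcal U$ we also have the mirror objects $N'=(n-1)Q-P$ and $L=\mathbf w(A^{-1},B;Q,N')\,B$. Let $\iota x=1/x$.

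\begin{Lem}\label{l:word}
With $W=W_{P/Q}$ we have, projectively, $DR=W^{-1}$ and $RA=\iota W\iota$. If $P/Q\in\mathcal U$, then $L=DRA$.
\end{Lem}

\begin{proof}
Write $R=\mathbf w(C,A;N,P)\,C$ and substitute $A=CB^{-1}$. This gives $R=C^{f_1}B^{-1}C^{f_2}\cdots B^{-1}C^{f_P}$, with
\[
f_1+\dots+f_j=\lceil jN/P\rceil-1+j=jm-\lfloor jQ/P\rfloor-1.
\]
Modulo $m$ this is $-\lceil jQ/P\rceil$ for $j<P$, and $-Q-1$ for $j=P$. As $C$ has order $m$, we get $R=C^{-1}ZC^{-1}$ with $Z=\mathbf w(C^{-1},B^{-1};Q,P)$. Hence $DR=B^{-1}ZC^{-1}=W^{-1}$. Also $RA=C^{-1}ZB^{-1}=\iota W\iota$, because $\iota$ conjugates $B$ and $C$ to their inverses. The mirror computation gives $L=B^{-1}ZB^{-1}=DRA$.
\end{proof}

\section{Synchronization intervals}\label{s:sync}

\subsection{A family of circle maps}

For $0<r\le t$ and $0<x\le t$, let $f_r(x)$ be the median of $Cr-t$, $Cx$ and $Cr$. Extend $f_r$ by $f_r(x+t)=f_r(x)+t$. This map is continuous and nondecreasing in both $x$ and $r$. It equals $C$ on $[D^{-1}r,r]$ and is constant on $[\ell,D^{-1}r]$. By the standard theory of rotation numbers,
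\[
a(r)=-\lim_{j\to\infty}\frac{f_r^j(x)}{jt}
\]
is independent of $x$, and is continuous and nonincreasing in $r$. Since $f_r(x)-x\le Cr$, it tends to $\infty$ as $r\to0$.

For $1/\nu\le x\le\nu$ we have $f_t^{m-1}(\mu+x)=\mu+C_nx-t$. Also $C_n^{n-2}\nu=0$ and $f_t^{m-2}(\mu)=0$. So $(m-1)(n-1)-1$ iterations of $f_t$ send $t$ to $t-(n-1)t$. We define $\theta$ by
\[
\frac1{a(r)}+\frac1{\theta(r)}=m-1 .
\]
It is continuous and nondecreasing, with $\theta(r)>\theta(0^+)=1/(m-1)$ and $\theta(t)=n-1$. Moreover $\theta(r)=P/Q$ exactly when $a(r)=P/N$.

\begin{Prop}\label{p:intervals}
We have $\theta(r)<n-1$ for $r<t$. Let $P/Q\in\mathcal U$. Then $AR$ and $DR$ are hyperbolic, their repelling fixed points $\zeta$ and $\eta$ satisfy $\zeta<\eta$, and $\theta^{-1}(P/Q)=[\zeta,\eta]$. Put $\xi=D^{-1}\eta$.
\begin{enumerate}
\item[i.)] There is a set $O$ of $N$ points, with least element $\xi$ and greatest element $\zeta$, such that for $r\in[\zeta,\eta]$ the map $f_r$ moves each point of $O+t\mathbb Z$ by $P$ places to the left.
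\item[ii.)] The maps $R_1,\dots,R_N$ send $[\zeta,\eta]$ onto the $N$ intervals into which $O$ cuts $[\zeta-t,\zeta]$, and $R[\zeta,\eta]=[\zeta-t,\xi]$.
\item[iii.)] If $\zeta<r<\eta$, then $\ell<Rr<D^{-1}r$.
\end{enumerate}
\end{Prop}

\begin{proof}
Suppose $r<t$ and $\theta(r)=P/Q\le n-1$. Then $F=f_r^N+Pt$ has fixed points. It cannot be locally constant at all of them, for the periodic function $F(x)-x$ would then pass from positive to negative at each of its zeros. So there is a periodic orbit modulo $t$ that avoids $(\ell,D^{-1}r)$. Represent it by a set $O\subset[D^{-1}r,r]$ of $N$ points, with least element $\xi$ and greatest element $\zeta$.

The map $f_r$ is an increasing bijection of $O+t\mathbb Z$, so it moves each point $P$ places to the left. Thus $f_r^i(\zeta)+\lfloor iP/N\rfloor t$ and $f_r^i(\xi)+\lceil iP/N\rceil t$ belong to $O$. For $0<i<N$ they are consecutive points of $O$, and by $AC=CD$ they are $R_i\zeta$ and $R_iD\xi$. For $i=N$ we find $AR\zeta=\zeta$ and $RD\xi=\xi$. By Lemma~\ref{l:expand} both fixed points are repelling. In particular $O$ depends only on $P/Q$, and $W_{P/Q}=(DR)^{-1}$ is hyperbolic. Since $W_{(n-1)/1}=CB^{n-1}$ acts as $A$, we have $P/Q\ne n-1$.

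Conversely, $O$ is a periodic orbit of the same kind for every $r\in(0,t]$ with $\zeta\le r$ and $D^{-1}r\le\xi$. These inequalities therefore describe $\theta^{-1}(P/Q)$. That set does not contain $t$, so it is $[\zeta,\eta]$ with $\eta=D\xi$. We have $\zeta\ne\eta$ because $R\zeta=\zeta-t<0<\xi=R\eta$. By induction $R_i$ has no pole in $[\zeta,\eta]$, since the preceding image consists of positive numbers. This gives (i) and (ii).

The function $ARx-x$ is positive just to the right of $\zeta$, and also at $\eta$. Apart from $\zeta$ it has at most one zero, which is simple. So it is positive on $(\zeta,\eta]$. In the same way $Rx-D^{-1}x$ is negative on $[\zeta,\eta)$. This is (iii).
\end{proof}

Let $\zeta^*$ and $\eta^*$ be the attracting fixed points of $AR$ and $DR$. Lemma~\ref{l:word} gives $\eta=w_+$ and $\zeta=t+1/w_-$, so that $[\zeta,\eta]=J_{P/Q}$. It also gives
\begin{equation}\label{e:stars}
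\zeta^*=t+1/\eta,\qquad \eta^*=1/\bar\zeta .
\end{equation}

\begin{Rmk}\label{r:mirror}
The mirror of Proposition~\ref{p:intervals} concerns those $\ell$ lying between the repelling fixed points of $D^{-1}L=A^{-1}(AR)A$ and $A^{-1}L=A^{-1}(DR)A$. These points are $\bar\zeta$ and $\bar\eta$. Hence \emph{the mirror statements hold on the same interval} $J_{P/Q}$. In its interior $S^Nr=Rr$ and $S^{N'}\ell=L\ell=DRr$. As $CD=AC$, these two points have the same image under $S$, unless both are $0$. So the orbits of the endpoints synchronize.
\end{Rmk}

\subsection{The complement of the intervals}

\begin{Lem}\label{l:cover}
Let $\mathcal K\subset(0,t)$ be a compact interval. Removing from $\mathcal K$ all $J_{P/Q}$ with $N\le j$ leaves $O(j^2)$ intervals, each of length $O(\kappa^{-j})$.
\end{Lem}

\begin{proof}
The count holds because $a$ is bounded on $\mathcal K$. Let $r$ lie in a remaining interval, and let $1\le i\le j$. Then $ia(r)\notin\mathbb Z$. So $f_r^i(r)$ is not congruent to a point of $[\ell,D^{-1}r]$, as otherwise $f_r^{i+1}(r)\equiv f_r(r)$. Thus $x_i=f_r^i(r)+p_it$ lies in $(D^{-1}r,r)$ for some integer $p_i$. From $r-t<x_i<r$ we get $-1\le p_i-ia(r)\le0$, that is, $p_i=\lfloor ia(r)\rfloor$. By continuity of $a$, these integers are constant on the interval. For two of its points $x_0=r$ and $x_0'=r'$ we therefore have $r-r'=(x_j-x_j')\prod_{i<j}x_ix_i'$. Now apply Lemma~\ref{l:expand}.
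\end{proof}

It follows that the irrational fibers of $\theta$ are points and that $\mathcal E$ has dimension zero. This completes the proof of Proposition~\ref{p:setup}(i).

\begin{Cor}\label{c:glue}
Let $F$ be locally H\"older on an interval $U\subset(0,t)$. If $F$ is strictly increasing on every $J_{P/Q}\cap U$, then it is so on $U$. The same holds for ``strictly decreasing'' and for ``constant''.
\end{Cor}

\begin{proof}
Take $\mathcal K=[r,r']\subset U$, and let $\beta$ be a H\"older exponent on it. Then $F(r')-F(r)$ is the sum of the increments of $F$ over the $J_{P/Q}\cap\mathcal K$ with $N\le j$, plus $O(j^2\kappa^{-\beta j})$. Let $j\to\infty$, and note that the interiors of the $J_{P/Q}$ have dense union.
\end{proof}

\section{Bijectivity domains}\label{s:domain}

\subsection{Two series}

Let $K_+=[D^{-1}r,r)$ and $K_-=[\ell,D\ell)$. The map $C$ sends each of these onto a half-open interval of length $t$. So for real $x$ there is a unique $g_\pm(x)\in K_\pm$ with $Cg_\pm(x)\equiv x$. For $x\in\I$ these are the greatest and least $S$-preimages of $x$. Away from the jumps, the derivative of $g_\pm$ at $x$ is $g_\pm(x)^2$. Writing $g_\pm^i$ for the iterates, define
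\begin{equation}\label{e:rho}
\rho_\pm(x)=\sum_{i\ge1}\big(g_\pm(x)\cdots g_\pm^{i-1}(x)\big)^2\,|g_\pm^i(x)|=\sum_{i\ge1}\frac{(g_\pm^i)'(x)}{|g_\pm^i(x)|}.
\end{equation}
By Lemma~\ref{l:expand} the $i$-th term is $O(\kappa^{-i})$. The functions $\rho_\pm$ have period $t$, are bounded above and below by positive constants, and satisfy
\begin{equation}\label{e:functional}
\rho_\pm(Cx)=|x|+x^2\rho_\pm(x)\qquad(x\in K_\pm).
\end{equation}

\begin{Lem}\label{l:L1}
If $r$ changes by at most $\varepsilon\le1/2$, then $\rho_\pm$ changes by $O(\varepsilon\log(1/\varepsilon))$ in $L^1[0,t)$.
\end{Lem}

\begin{proof}
Fix a sign, and let $g,K$ and $\tilde g,\tilde K$ belong to the two parameters. Let $U_j$ be the set of $x\in[0,t)$ whose orbits under $g$ and $\tilde g$ first differ at time $j$. Then $g^j(U_j)\subset K\setminus\tilde K$, a set of measure $O(\varepsilon)$. Each $g^i$ is injective on $[0,t)$. So for $i\ge j$,
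\[
\int_{U_j}\frac{(g^i)'}{|g^i|}\,dx=\int_{g^i(U_j)}\frac{dx}{|x|}=O(\kappa^{-(i-j)}\varepsilon),
\]
and likewise for $\tilde g$. Summing over $j\le i$, the $i$-th terms of the two series differ by $O(\varepsilon)$ in $L^1$. Finally, $\sum_i\min\{\varepsilon,\kappa^{-i}\}=O(\varepsilon\log(1/\varepsilon))$.
\end{proof}

\subsection{Heights on a synchronization interval}

Put $u_\pm(x)=x\pm1/\rho_\pm(x)$. Periodicity and \eqref{e:functional} become
\begin{equation}\label{e:equivariant}
u_\pm(Ax)=Au_\pm(x)\quad(x\in\mathbb R),\qquad u_\pm(Cx)=Cu_\pm(x)\quad(x\in K_\pm).
\end{equation}

\begin{Lem}\label{l:steps}
Let $r$ be interior to $J_{P/Q}$ and $1\le i\le N$. Then $u_+=R_i\zeta^*$ on $[R_i\zeta,R_ir)$ and $u_+=R_i\eta^*$ on $(R_ir,R_i\eta]$.
\end{Lem}

\begin{proof}
Let $\Sigma=\{R_1r,\dots,R_Nr\}+t\mathbb Z$. It contains the jumps of $g_+$. By Proposition~\ref{p:intervals} it meets $K_+$ only in the points $R_ir$ with $i<N$. Hence $g_+(x)\in\Sigma$ implies $x\in\Sigma$. So on each component of $\mathbb R\setminus\Sigma$, every $g_+^j$ is a single M\"obius map. The $j$-th partial sum of \eqref{e:rho} is half the logarithmic derivative of $(g_+^j)'$. It thus equals $1/(u_j-x)$, where $u_j$ is the pole of that M\"obius map. Letting $j\to\infty$ shows that $u_+$ is constant on the component.

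We have $O\subset K_+$, so \eqref{e:equivariant} gives $u_+(R_i\zeta)=R_iu_+(\zeta)$ and $u_+(R_i\eta)=R_iDu_+(\xi)$. Taking $i=N$, we see that $u_+(\zeta)$ is fixed by $AR$ and $Du_+(\xi)$ by $DR$. As $u_+(x)\ne x$, these points are $\zeta^*$ and $\eta^*$. Finally, $R_ir$ is the only point of $\Sigma$ in $[R_i\zeta,R_i\eta]$.
\end{proof}

The case $i=N$ and its mirror (see Remark~\ref{r:mirror}) give
\begin{equation}\label{e:gaps}
u_+=\begin{cases}R\zeta^*&\text{on }(\ell,Rr),\\ R\eta^*&\text{on }(Rr,D^{-1}r),\end{cases}
\qquad
u_-=\begin{cases}DR\zeta^*=1/\bar\eta&\text{on }(D\ell,DRr),\\ DR\eta^*=\eta^*&\text{on }(DRr,r).\end{cases}
\end{equation}
Here we used $LA^{-1}=DR$ and $R\zeta^*=\zeta^*-t=1/\eta$.

\subsection{Lamination}

For any $r\in(0,t)$ let
\[
\Omega=\{(x,y): x\in\I,\ -\rho_+(x)\le y\le\rho_-(x)\},\qquad \mathcal S(x,y)=(Sx,\ x^2y-x).
\]
The map $\mathcal S$ preserves area locally. In the coordinates $(x,u)$ given by $y=1/(x-u)$, it is $(x,u)\mapsto(Mx,Mu)$, where $M=A^kC$ is the branch of $S$ at $x$.

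\begin{Prop}\label{p:bijective}
For every $r\in(0,t)$, the map $\mathcal S$ is a bijection of $\Omega$.
\end{Prop}

\begin{proof}
We claim that for almost every $x\in[\ell,D^{-1}r)$,
\begin{equation}\label{e:laminate}
-x-x^2\rho_+(x)=-Dx+(Dx)^2\rho_-(Dx).
\end{equation}
The two sides are the reciprocals of $Cx-Cu_+(x)$ and $CDx-Cu_-(Dx)$. For $r\notin\mathcal E$ we have $u_-(Dx)=Du_+(x)$ by \eqref{e:gaps}, and the claim follows from $CD=AC$. Such $r$ are dense, so Lemma~\ref{l:L1} gives it for all $r$.

The $S$-preimages of $x'\in\I$ are
\[
g_-(x')<Dg_-(x')<D^2g_-(x')<\cdots\quad\text{and}\quad\cdots<D^{-1}g_+(x')<g_+(x'),
\]
and both sequences tend to $0$. The fiber over a preimage $x$ is sent onto
\[
[\,-x-x^2\rho_+(x),\ -x+x^2\rho_-(x)\,].
\]
By \eqref{e:laminate}, for almost every $x'$, the lower end for $x$ is the upper end for the next preimage $Dx$. By \eqref{e:functional}, the upper end for $g_-(x')$ is $\rho_-(x')$, and the lower end for $g_+(x')$ is $-\rho_+(x')$. The intervals shrink to $0$ along both sequences. Hence they tile the fiber over $x'$.
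\end{proof}

\section{Ergodicity; entropy times mass}\label{s:ergodic}

Let $\tau(x)=\log S'(x)=-2\log|x|$.

\begin{Prop}\label{p:volume}
The map $\mathcal S$ is ergodic on $\Omega$, and $\int_\Omega\tau\,dx\,dy=\vol$.
\end{Prop}

\begin{proof}
We show that $\int_{\Omega'}\tau=\vol$ for every invariant $\Omega'\subset\Omega$ of positive area. Both assertions follow from this. Note that $\int_{\Omega'}\tau>0$, by invariance and Lemma~\ref{l:expand}.

Let $(x,u,s)$ denote the unit vector tangent to the geodesic from $u$ to $x$ at the point $x-1/(y+ie^s)$, where $y=1/(x-u)$. The geodesic flow is translation in $s$, and $M\in G$ acts by $(x,u,s)\mapsto(Mx,Mu,s-\log M'(x))$. The invariant measure $dx\,dy\,ds$ is half the product of hyperbolic area and angle. So it gives $G\backslash T^1\mathbb H$ the mass $\vol$. By Hopf's theorem the flow on this quotient is ergodic. (See \cite{M,AS} for these facts.)

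The map $\widehat{\mathcal S}(x,u,s)=(\mathcal S(x,u),s-\tau(x))$ is a bijection of $\Omega'\times\mathbb R$ that preserves each $G$-orbit. With $H$ the indicator function of $[0,\infty)$, put
\[
\psi=\mathbf 1_{\Omega'}(x,u)\,\big(H(s)-H(s-\tau(x))\big),\qquad \Psi=\sum_{M\in G}\psi\circ M.
\]
Then $\psi$ is integrable, and $\Psi$ is an integer valued function on $G\backslash T^1\mathbb H$ with integral $\int_{\Omega'}\tau$. Flowing for a time $\sigma$ changes $\psi$ by $\chi-\chi\circ\widehat{\mathcal S}$, where $\chi=\mathbf 1_{\Omega'}\cdot(H(s+\sigma)-H(s))$ is integrable. This difference sums to zero over almost every $G$-orbit. So $\Psi$ is flow invariant, and is almost everywhere equal to one positive integer. It remains to show that $\Psi\le1$ on a set of positive measure.

As $\Omega$ is bounded, the base points of $\Omega\times\{0\}$ lie in a compact set $\mathcal C\subset\mathbb H$. If $\psi(v)\ne0$, then $Cv$ is based on a geodesic segment joining $C\mathcal C$ to some $A^k\mathcal C$. Its height is therefore at least some constant $c_0>0$. By Shimizu's lemma, $\operatorname{Im}z\cdot\operatorname{Im}Mz\le t^2$ for $M\in G\setminus\langle A\rangle$. So if $v$ is based at height greater than $t^2/c_0$, only the terms $\psi(C^{-1}A^kv)$ can contribute to $\Psi(v)$. If such a term is nonzero, then $\widehat{\mathcal S}(C^{-1}A^kv)$ is the unique $\langle A\rangle$-translate of $v$ with forward endpoint in $\I$. Since $\widehat{\mathcal S}$ is injective, at most one term is nonzero.
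\end{proof}

\begin{Cor}\label{c:entropy}
The map $T_\alpha$ has a unique absolutely continuous invariant probability measure, which is ergodic and equivalent to Lebesgue measure. We have $h(T_\alpha)=\vol/\mass(r)$, where
\begin{equation}\label{e:mass}
\mass(r)=\int_\ell^{\min\{\bb,r\}}(\rho_++\rho_-)\,dx .
\end{equation}
\end{Cor}

\begin{proof}
The set $\Omega_T=\mathcal S(\Omega\cap\{x<\bb\})$ has area $\mass(r)$. An orbit is in $\Omega_T$ exactly when it has just used a nonzero digit. So the first return map of $\mathcal S$ to $\Omega_T$ acts on $x$ as $T$. Normalized area on $\Omega_T$ thus projects to an ergodic $T$-invariant measure. Its density is bounded. It is also bounded below, because the fiber of $\Omega_T$ over $x$ contains the image of the fiber of $\Omega$ over $g_-(x)$. Uniqueness follows.

The cylinder on which $T=A^kC^l$ has measure $O(k^{-2})$, and $l\le m$. So the partition into cylinders has finite entropy. It is generating by Lemma~\ref{l:expand}. Rohlin's formula \cite{R} therefore gives $h(T)=\mass(r)^{-1}\int_{\Omega_T}\log T'$. Since $\Omega$ is the tower over $\Omega_T$, this integral equals $\int_\Omega\tau=\vol$.
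\end{proof}

\section{The mass in closed form; Proof of Theorem~\ref{t:formula}}\label{s:mass}

\subsection{The functions $X$ and $Y$}

Define functions of $r\in(0,t)$ by $\mass_\pm=\int_\ell^r\rho_\pm$ and
\begin{equation}\label{e:XY}
Y=\log x+\int_{Cx}^x\rho_+\quad(x\in\overline{K_+}),\qquad
X=\log|x|+\int_x^{Bx}\rho_-\quad(x\in\overline{K_-}).
\end{equation}
By \eqref{e:functional} the right hand sides have zero derivative in $x$, so the choice of $x$ is immaterial. The two definitions are mirrors of each other. We may keep $x$ fixed while $r$ varies slightly. So by Lemma~\ref{l:L1}, the functions $X$, $Y$, $\mass_\pm$ and $\mass$ all have local modulus of continuity $O(\varepsilon\log(1/\varepsilon))$.

On $J_{P/Q}$ put
\begin{equation}\label{e:omega}
\omega(r)=\frac1{\zeta^*-r}+\frac1{r-\eta^*}=\frac{d}{dr}\log\frac{1-r\bar\zeta}{1-\ell\eta}.
\end{equation}
By \eqref{e:stars} both fractions in the sum are positive, and $\omega(r)>1/(1/r-\ell)$. For now, $\lambda(P,Q)$ is just the logarithm of the spectral radius of $W_{P/Q}$.

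\begin{Prop}\label{p:XY}
In the interior of $J_{P/Q}$,
\[
\frac{dX}{dr}=-Q\,\omega,\qquad \frac{dY}{dr}=P\,\omega,\qquad PX+QY=\lambda(P,Q).
\]
For all $r$ we have $\mass_+=X+(m-1)Y$ and $\mass_-=(n-1)X+Y$.
\end{Prop}

\begin{proof}
By periodicity, Proposition~\ref{p:intervals}(ii) and Lemma~\ref{l:steps},
\[
\mass_+=\sum_{i=1}^N\Big(\int_{R_i\zeta}^{R_ir}\frac{dx}{R_i\zeta^*-x}+\int_{R_ir}^{R_i\eta}\frac{dx}{R_i\eta^*-x}\Big).
\]
By invariance of the cross ratio under $R_i$, each summand has derivative $\omega$. Thus $d\mass_+/dr=N\omega$.

Now sum the definition of $Y$ over $x\in O$. The intervals $[Cx,x]$ cover $\mathbb R/t\mathbb Z$ exactly $P$ times, by Proposition~\ref{p:intervals}(i). Also $\prod_{x\in O}x^{-2}=(AR)'(\zeta)=e^{2\lambda(P,Q)}$. We obtain the first of
\begin{equation}\label{e:periods}
P\,\mass_+-NY=\lambda(P,Q),\qquad Q\,\mass_--N'X=\lambda(P,Q),
\end{equation}
and the second is its mirror. Hence $dY/dr=P\omega$. By symmetry, $d\mass_-/dr=-N'\omega$ and $dX/dr=-Q\omega$.

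It follows that $\mass_+-X-(m-1)Y$ and $\mass_--(n-1)X-Y$ are constant on each $J_{P/Q}$. By Corollary~\ref{c:glue} they equal constants $c_+$ and $c_-$ on all of $(0,t)$. Then \eqref{e:periods} reads
\[
Pc_+=\lambda(P,Q)-PX-QY=Qc_- .
\]
This holds for every $P/Q\in\mathcal U$, so $c_+=c_-=0$.
\end{proof}

\subsection{Concavity; Completing the proof of Proposition~\ref{p:setup}}

Write $\Xi=(X,Y)$. Let $\mathbf v=(p,q)$ with $q>0$ and $p/q\in\mathcal U$. On $J_{P/Q}$ the function $\mathbf v\cdot\Xi$ has derivative $(qP-pQ)\omega$. By Corollary~\ref{c:glue} it strictly decreases where $\theta<p/q$ and strictly increases where $\theta>p/q$. So it attains its minimum exactly on $\theta^{-1}(p/q)$. Define
\[
\lambda(\mathbf v)=\min_{0<r<t}\ \mathbf v\cdot\Xi(r).
\]
By Proposition~\ref{p:XY} this extends the values $\lambda(P,Q)$. As a minimum of linear forms it is homogeneous and concave, hence continuous. A continuous homogeneous extension is unique because rational rays are dense.

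If $r_0$ and $r_1$ are minimizers for $\mathbf v$ and $\mathbf v+\mathbf v'$, then
\begin{equation}\label{e:envelope}
\mathbf v'\cdot\Xi(r_1)\le\lambda(\mathbf v+\mathbf v')-\lambda(\mathbf v)\le\mathbf v'\cdot\Xi(r_0).
\end{equation}
If $p/q$ is irrational, then $r_1\to r_0$ as $\mathbf v'\to0$. So $\lambda$ is differentiable at $\mathbf v$, with gradient $\Xi(r_0)$. This proves Proposition~\ref{p:setup}(ii), and identifies $X,Y$ with those of Theorem~\ref{t:formula} when $\theta(r)$ is irrational.

\begin{Lem}\label{l:system}
On $J_{P/Q}$, the functions $X,Y$ satisfy \eqref{e:system}.
\end{Lem}

\begin{proof}
The first equation is in Proposition~\ref{p:XY}. Apply \eqref{e:envelope} with $\mathbf v=(P,Q)$, $\mathbf v'=(P',Q')/j$ and $r_0=\zeta$. The fractions $(P'+jP)/(Q'+jQ)$ increase to $P/Q$, so $r_1\to\zeta$. Their Christoffel matrices are $W'W^j$. Thus
\[
P'X(\zeta)+Q'Y(\zeta)=\lim_{j\to\infty}\big(\lambda(P'+jP,Q'+jQ)-j\log|\Lambda|\big)=\lim_{j\to\infty}\log\frac{|\tr(W'W^j)|}{|\Lambda|^j}.
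\]
We have $\tr(W'W^j)=c_1\Lambda^j+c_2\Lambda^{-j}$, and the cases $j=0,1$ give
\[
c_1=\frac{\Lambda\tr(W'W)-\tr W'}{\Lambda^2-1}.
\]
Finally, $P'X+Q'Y$ has derivative $(PQ'-QP')\omega=\omega$. Integrate \eqref{e:omega} from $\zeta$ to $r$.
\end{proof}

\subsection{The effect of the digit zero}

The inequality $\bb\le r$ says that $r^2-(\mu+t)r+1\le0$. This quadratic is negative at $t$. So the inequality holds exactly for $r\ge\gamma$, where $\gamma$ is the smaller root, the repelling fixed point of $AC$. For $P/Q=1/(m-2)$ we have $R=C$, and so $\gamma$ is the left endpoint of $J_{1/(m-2)}$. Thus $\bb\le r$ if and only if $\theta(r)\ge1/(m-2)$.

For $r<\gamma$, Equation~\eqref{e:mass} and Proposition~\ref{p:XY} give
\begin{equation}\label{e:small}
\mass=\mass_++\mass_-=nX+mY.
\end{equation}
For $r\ge\gamma$ we have $Cr-t<\ell\le Cr$, so $\bb\in\overline{K_+}$. Taking $x=\bb$ in \eqref{e:XY} gives $\int_\ell^{\bb}\rho_+=Y-\log\bb$. Hence
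\begin{equation}\label{e:large}
\mass=(n-1)X+2Y+E,\qquad E:=-\log\bb-\int_{\bb}^r\rho_- .
\end{equation}

\begin{Lem}\label{l:E}
Let $P/Q\in\mathcal U$ with $P/Q\ge1/(m-2)$. On $J_{P/Q}$ put
\[
E_1=\log\frac{\mu-\ell-\bar\zeta}{1-r\bar\zeta},\qquad E_2=\log\frac{\mu-\ell-\bar\eta}{1-\ell\eta}.
\]
Their derivatives satisfy $-\omega<E_1'<0<E_2'<\omega$. There is a unique parameter $\delta\in(\zeta,\eta)$ at which $DRr=\bb$. We have $E=E_1\ge E_2$ on $[\zeta,\delta]$ and $E=E_2\ge E_1$ on $[\delta,\eta]$.
\end{Lem}

\begin{proof}
The derivatives are
\[
E_1'=-\frac1{\mu-\ell-\bar\zeta}-\frac1{r-\eta^*},\qquad E_2'=-\frac1{\mu-\ell-\bar\eta}+\frac1{\zeta^*-r}.
\]
As $\gamma<\eta<t$, we have $1/\eta<\mu-\bar\eta$. Therefore
\[
0<\zeta^*-r=1/\eta-\ell<\mu-\ell-\bar\eta<\mu-\ell-\bar\zeta,
\]
which gives the inequalities.

Let $r$ be an interior point, and put $z=DRr$ and $v=1/\bar\eta$. By \eqref{e:gaps}, on $(\bb,r)$ the function $\rho_-(x)$ equals $1/(x-v)$ for $x<z$ and $1/(x-\eta^*)$ for $x>z$. If $z\le\bb$, this gives
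\begin{equation}\label{e:Eone}
E=-\log\bb+\log\frac{\bb-\eta^*}{r-\eta^*}=E_1 .
\end{equation}
If $z\ge\bb$, it gives
\[
E=\log\Big(\frac{1-v/\bb}{r-\eta^*}\cdot\frac{z-\eta^*}{z-v}\Big).
\]
Now $DR$ sends $r,\eta,\eta^*,\zeta^*$ to $z,\eta,\eta^*,v$. So
\[
\frac{z-\eta^*}{z-v}=\frac{\zeta^*-\eta}{\eta-v}\cdot\frac{r-\eta^*}{\zeta^*-r}=-\frac1{\eta v}\cdot\frac{r-\eta^*}{\zeta^*-r},
\]
and substitution yields $E=E_2$.

At $r=\zeta$ we have $z=D\bar\zeta<0<\bb$, and at $r=\eta$ we have $z=r>\bb$. So $z=\bb$ somewhere in between. At any such parameter $E_1=E_2$, and $E_2-E_1$ is strictly increasing. The remaining assertions follow.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:formula}}]
We have identified $X$ and $Y$ in all cases. Corollary~\ref{c:entropy} and \eqref{e:small} give the theorem when $\theta(r)<1/(m-2)$. For rational $\theta(r)\ge1/(m-2)$, use \eqref{e:large} and Lemma~\ref{l:E}. For irrational $\theta(r)>1/(m-2)$, let $P/Q\to\theta(r)$. The intervals $J_{P/Q}$ then shrink to $r$, and the formula for $E$ passes to the limit by continuity.
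\end{proof}

\section{The shape of the entropy function; Proofs of Theorems~\ref{t:unimodal} and~\ref{t:modulus}}\label{s:shape}

\subsection{Unimodality}

By Proposition~\ref{p:XY}, \eqref{e:small} and \eqref{e:large}, in the interior of $J_{P/Q}$ and away from $\delta$,
\begin{equation}\label{e:derivative}
\mass'=\begin{cases}(mP-nQ)\,\omega&\text{if }P/Q<1/(m-2),\\
(2P-(n-1)Q)\,\omega+E'&\text{if }P/Q\ge1/(m-2).\end{cases}
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{t:unimodal}}]
The first expression in \eqref{e:derivative} is negative, since $1/(m-2)\le n/m$. In the second, $|E'|<\omega$. So $\mass'$ has the sign of the integer $2P-(n-1)Q$, unless that integer is zero. This happens only for $P/Q=(n-1)/2$, which lies in $\mathcal U$ and is at least $1/(m-2)$. There $\mass'=E'$ is negative to the left of $\delta$ and positive to its right. By Corollary~\ref{c:glue}, $\mass$ strictly decreases on $(0,\delta]$ and strictly increases on $[\delta,t)$. Thus $\alpha^*=\delta/t$.

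Now let $P/Q=(n-1)/2$, $W=W_{P/Q}$ and $r=\delta$. The equation $W^{-1}r=\bb$ says that $\ell$ is fixed by $V=CW^{-1}A$. The map $W^{-1}$ fixes $\eta^*$ with derivative $e^{-2\lambda(P,Q)}$, so
\[
\Big(\frac{\bb-\eta^*}{r-\eta^*}\Big)^2=(W^{-1})'(r)\,e^{-2\lambda(P,Q)}.
\]
Since $C'(\bb)=\bb^{-2}$, Equation \eqref{e:Eone} becomes $E=\frac12\log V'(\ell)-\lambda(P,Q)$. Hence
\begin{equation}\label{e:min}
\mass(\delta)=\Big(\frac2Q-1\Big)\lambda(P,Q)+\frac12\log V'(\ell).
\end{equation}

\emph{Let $n$ be odd.} Then $Q=1$ and $W=CB^P$, and projectively $V=CB^{-P-1}=W=AB^{-P}$. With $s_j=\sin(j\pi/n)$ we have $B^{-P}x=-(s_{P-1}x+s_P)/(s_Px+s_{P+1})$. Here $s_{P+1}=s_P$ and $s_{P-1}=(\nu-1)s_P$. So
\[
Wx=\frac{(1+\mu)x+t-1}{x+1}.
\]
Its negative fixed point is $\ell=(\mu-\sqrt{\mu^2+4t-4})/2$, which is repelling since $w_+>0$. By \eqref{e:min},
\[
\mass(\delta)=2\lambda(P,1)=2\arccosh\frac{2+\mu}{2\sqrt{2-\nu}}=2\arccosh\frac{\cos^2(\pi/2m)}{\sin(\pi/2n)}.
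\]

\emph{Let $n=2k$ be even.} Then $Q=2$ and $W=CB^{k-1}CB^k$, so projectively $V=(AB^kA^{-1})B^k$. This is the half-turn about the fixed point $z_B=-\nu/2+i\sin(\pi/n)$ of $B$, followed by the half-turn about $z_B+t$. So $V$ translates from left to right along the geodesic through these two points, by twice their distance. The negative endpoint of that geodesic is $\ell=(\mu-\sqrt{t^2+4-\nu^2})/2$. By \eqref{e:min},
\[
\mass(\delta)=\operatorname{dist}(z_B,z_B+t)=2\arcsinh\frac{t}{2\sin(\pi/n)}.\qedhere
\]
\end{proof}

\begin{Eg}
Let $m=n=3$ and $\varphi=(1+\sqrt5)/2$. Then $J_{1/1}=[\varphi^{-2},\varphi]$, and on it
\[
\mass(r)=4\log\varphi+\log\max\Big\{\frac{3+\varphi-r}{1+\varphi r},\ \frac{3+\varphi^{-2}-r}{1+\varphi(2-r)}\Big\}.
\]
At both endpoints this agrees with the masses of the explicit domains in \cite{CKS2}. The entropy rises from $\pi^2/(9\log\varphi)$ at $r=\gamma=\varphi^{-2}$ to $\pi^2/(6\log\varphi)$ at $\alpha^*=(5-\sqrt5)/4$. In (\cite{CKS2}, \S~13.2) the entropy is said to decrease along the synchronization intervals to the right of $\gamma$. That statement should be restricted to $\alpha\ge\alpha^*$.
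\end{Eg}

\subsection{The modulus of continuity}

The upper bound in Theorem~\ref{t:modulus} follows from Corollary~\ref{c:entropy} and Lemma~\ref{l:L1}.

Let $U\subset(0,t)$ be an open interval meeting $\mathcal E$. Then $\theta$ is not constant on $U$. Choose a compact interval $\mathcal K\subset U$ on which $\theta$ is nonconstant and omits the values $n/m$ and $(n-1)/2$. It contains intervals $J=J_{P/Q}$ with $N$ arbitrarily large, and their lengths tend to zero. By \eqref{e:derivative} there is $c_1>0$ such that, for large $N$, the derivative $\mass'$ has constant sign on $J$ and $|\mass'|\ge c_1N$.

On the other hand, $R$ maps $J$ onto an interval of length at least $t-\max\mathcal K$, with derivative at most $(D^{-1}\min\mathcal K)^{-2N}$. So $\log(1/|J|)\le c_2N$. Therefore
\[
|\mass(\eta)-\mass(\zeta)|\ge\frac{c_1}{c_2}\,|J|\log\frac1{|J|},
\]
which shows that the modulus is optimal on $U$.

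\subsection{The ends of the parameter interval}\label{ss:ends}

Let $r\to0$. Every point of $K_+$ is $r+O(r^2)$, so \eqref{e:rho} gives $\rho_+=r+O(r^2)$ uniformly. Hence $\mass_+=O(r)$. Taking $x=r$ in \eqref{e:XY} gives $Y=\log r+1+O(r)$. By \eqref{e:small} and Proposition~\ref{p:XY},
\[
\mass=n\,\mass_+-(mn-m-n)Y=(mn-m-n)\log\frac1{er}+O(r).
\]

Let $r\to t$. By symmetry, $\mass_-=O(|\ell|)$ and $X=\log|\ell|+1+O(|\ell|)$. By \eqref{e:large}, $E=\log\mu+O(|\ell|)$, and so
\[
\mass=2\,\mass_--(n-1)X+E=(n-1)\log\frac1{e|\ell|}+\log\mu+O(|\ell|).
\]
As $\vol=2\pi^2(mn-m-n)/(mn)$, this completes the proof of Theorem~\ref{t:modulus}. \qed

\section{Shortest expansions; Proof of Theorem~\ref{t:shortest}}\label{s:shortest}

We first find some parameter whose expansions are shortest, and then use Theorem~\ref{t:unimodal} to identify it.

\subsection{A planar graph}

Join the center of each $m$-gon of the tiling to its $m$ vertices, by edges of length $1/2$. This gives a $G$-invariant graph embedded in $\mathbb H\cup G\cdot\infty$. Let $d(\cdot,\cdot)$ be its path metric, which is integer valued on cusps. The cusps at distance $1$ from $\infty$ are the $A^kC^l\infty$ with $0<l<m$. Hence $d(v)=d(\infty,v)$. No edge crosses a side or a diagonal of an $n$-gon. So a path can pass such a geodesic only through one of its endpoints. Recall that $-\nu,\infty,0$ are consecutive vertices of an $n$-gon.

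For cusps $y\in[-\nu,0]$ put $\Delta(y)=d(0,y)-d(-\nu,y)$. If $y<y'$, then by planarity a shortest path from $0$ to $y$ meets a shortest path from $-\nu$ to $y'$. Exchanging their tails shows that $\Delta(y')\le\Delta(y)$. Reflection in the line $\operatorname{Re}z=-\nu/2$ preserves the graph, so $\Delta(-\nu-y)=-\Delta(y)$. Also $\Delta(-\nu)\ge1$. Thus
\[
\ell_0:=\sup\{y:\Delta(y)\ge1\}\in[-\nu,-\nu/2].
\]
Let $\alpha_0$ be the parameter with $\ell=\ell_0$. Should $\ell_0$ be a cusp with $\Delta(\ell_0)\ge1$, we provisionally use $\I=(\ell,r]$ in the definition of $T_{\alpha_0}$. This does not affect the entropy.

\begin{Lem}\label{l:geodesic}
For $T=T_{\alpha_0}$ and every cusp $x\in\I$, we have $d(Tx)=d(x)-1$.
\end{Lem}

\begin{proof}
For a cusp $y\in[-\nu,0]$ we have $d(y)=1+\min\{d(0,y),d(-\nu,y)\}$. By the choice of $\ell_0$:
\begin{enumerate}
\item[(a)] if $y\in\I$, then $d(0,y)=d(y)-1$;
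\item[(b)] if $y\notin\I$, then $d(-\nu,y)=d(y)-1$ and $d(y)\le d(0,y)$.
\end{enumerate}
The inequality $d(y)\le d(0,y)$ also holds for $y<-\nu$, since a path from $0$ to $y$ then passes through $\infty$ or $-\nu$.

If $x\le0$, then $d(Tx)=d(Cx)=d(0,x)$, and (a) applies.

If $0<x\le\mu$, let $j$ be least with $y=C^jx\le0$. Then $1\le j\le m-2$, so $C^j\infty$ is a vertex of the base $m$-gon other than $0$ and $\infty$. Hence $d(x)=d(C^j\infty,y)=1+\min\{d(0,y),d(y)\}$. If $y\in\I$, then $d(Tx)=d(Cy)=d(0,y)$. Otherwise $d(Tx)=d(y)$. By the above, in both cases this is the minimum.

If $x>\mu$, then $C^ix\in\I$ for $i\le m-2$. The negative number $C^{m-1}x=C^{-1}x$ is not in $\I$, because its image under $C$ is. So $d(Tx)=d(C^{-1}x)=d(\mu,x)=d(-\nu,x-t)$, and (b) applies to $y=x-t$.
\end{proof}

\subsection{Rates of approximation}

\begin{proof}[{\bf Proof of Theorem~\ref{t:shortest}}]
Let $\beta_j(x)=-\frac1j\log\inf\{|x-v|:d(v)\le j\}$. This function has period $t$. Fix any $\alpha$, write $h=h(T_\alpha)$, and take a Lebesgue typical $x\in\I$. Let $M_i$ be the composition of the first $i$ branches of $S$ along the orbit of $x$, and let $(x_i,y_i)=\mathcal S^i(x,0)$. By Lemma~\ref{l:expand}, $|y_i|\le c_3$ for a constant $c_3$. On the fiber over $x$, the map $\mathcal S^i$ is $y\mapsto y/M_i'(x)+y_i$. In the coordinate $u$ this says that for all $v\ne x$,
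\begin{equation}\label{e:distortion}
\frac1{x_i-M_iv}=\frac1{M_i'(x)(x-v)}+y_i .
\end{equation}
Let $i_j\le mj$ be the number of steps of $S$ in the first $j$ steps of $T$. By the ergodic theorem and Rohlin's formula, $\log M_{i_j}'(x)=jh+o(j)$. By Lemma~\ref{l:expand}, $M_i'(x)\le cM_{i_j}'(x)$ for $i\le i_j$.

The cusp $v=M_{i_j}^{-1}0$ has $d(v)\le j+1$. If $|T^jx|\le1/(1+c_3)$, then \eqref{e:distortion} gives $|x-v|\le1/M_{i_j}'(x)$. Such $j$ have positive density, so the ratio of consecutive ones tends to $1$. Thus, for every $\alpha$,
\begin{equation}\label{e:liminf}
\liminf_{j\to\infty}\beta_j(x)\ge h(T_\alpha)\qquad\text{for almost every real }x.
\end{equation}

Now take $\alpha=\alpha_0$. The invariant density of $S$ is bounded above and below. So by the Borel--Cantelli lemma, $x_i$ is at distance at least $c(x)(i+1)^{-2}$ from $\{\ell,r\}$, for some $c(x)>0$. Let $\varepsilon>0$, let $j$ be large, and let $v$ be a cusp with $|x-v|\le e^{-j(h+\varepsilon)}$. By \eqref{e:distortion}, $|M_iv-x_i|\le e^{-j\varepsilon/2}$ for all $i\le i_j$. So all these $M_iv$ lie in $\I$, and $T^jv=M_{i_j}v\ne\infty$. Lemma~\ref{l:geodesic} then gives $d(v)>j$. Hence $\limsup\beta_j(x)\le h(T_{\alpha_0})$.

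Comparing with \eqref{e:liminf}, we find $h(T_{\alpha^*})\le h(T_{\alpha_0})$. By Theorem~\ref{t:unimodal}, $\alpha_0=\alpha^*$, and the limit formula follows. In particular $\ell_0$ is a fixed point of the hyperbolic element $V$, so it is not a cusp and $\I$ has its usual form. The first assertion of the theorem is now Lemma~\ref{l:geodesic}.
\end{proof}

\end{document}
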